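\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\title{Phase coexistence closes the gap of quantum Gibbs samplers\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that, if a two-dimensional quantum spin system has two
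  distinct periodic equilibrium states, then the Gibbs sampler of
  Chen, Kastoryano and Gily\'en is gapless in every equilibrium state,
  including the pure phases. On a square of side $L$ the gap is
  $O(1/\log L)$, whatever the boundary conditions. The interaction is
  only required to be bounded and of finite range, and the temperature
  is arbitrary. The proof is a weighted estimate: under a spectral
  gap, a macroscopic fluctuation in a square costs more than any fixed
  multiple of its perimeter.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A spin system coupled to a heat bath is expected to relax slowly at a
phase transition. For noncommuting Hamiltonians this can be tested on
the \emph{quantum Gibbs samplers} of \cite{CKG,DLL}, which are
quasi-local Lindbladians satisfying detailed balance exactly. The
sampler of \cite{CKG} has a volume-independent spectral gap at high
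temperature \cite{RFA}, and at all temperatures on spin chains
\cite{BC}.

What becomes of the gap when several phases coexist? If the Gibbs
state gives a sizeable weight to two of them, one can look for a
bottleneck \cite{GKZ,RPBK}. The question was recently studied in
general by Artymowicz, Ragone and Scalet \cite{ARS}. They prove that
the gap closes when the finite-volume Gibbs states converge to a
nontrivial \emph{mixture} of phases. Under coexistence alone, for
instance when the boundary conditions select one phase, they obtain a
mixing time at least proportional to the diameter. That bound is
compatible with a uniform gap, so it leaves open whether coexistence by
itself closes the gap. In this article we show that it does in two
dimensions.

Let us describe the setting. A \emph{system} lives on a set $\Gamma$,
either a subset of $\Z^2$ or a discrete two-dimensional torus, with the
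sup distance $d$ and closed balls $B(x,r)$. Each site carries a
finite-dimensional spin, and $\cA$ is the algebra of quasi-local
observables. We are given a Hamiltonian $H=\sum_xH_x$ and jump
operators $A_{x,1},\dots,A_{x,j_0}$. All the $H_x$ and $A_{x,j}$ are
self-adjoint, supported in $B(x,r_0)$, and of norm at most $J_0$. We
write $\tau_t$ for the dynamics of $H$.

Let $\omega$ be a KMS state at inverse temperature $\beta>0$. For finite
$\Gamma$ it is given by the Gibbs density matrix $\rho$, and we set
$\|X\|_\omega^2=\Tr(\rho^{1/2}X^*\rho^{1/2}X)$; the general definition
is recalled in Subsection \ref{sec:samplers}. With
\[
  \widehat A(\nu,s)=\int_{\R}e^{-\sigma^2t^2}e^{-i\nu t}\,\tau_{s+t}(A)\,\dd t,
\]
we consider the Dirichlet forms
\begin{equation}\label{eq:form}
  \cE(X)=\sum_{x,j}\iint\big\|[\widehat A_{x,j}(\nu,s),X]\big\|_\omega^2\,
  w(\nu,s)\,\dd\nu\,\dd s,
  \qquad 0\leq w(\nu,s)\leq w_0(1+\nu^2)e^{-\frac{\beta|\nu|}{2}-\kappa|s|}.
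\end{equation}
The sampler of \cite{CKG} is of this type. Indeed, by \cite[Section
X]{CR} (see also \cite[Lemma VI.1]{BC}), its Dirichlet form is
\eqref{eq:form} with $w$ proportional to $h(\nu)/\cosh(2\pi s/\beta)$,
where $h(\nu)=e^{-\beta|\nu|/2}$ for the Metropolis weight and $h$ is a
Gaussian for the Gaussian weight. The \emph{spectral gap}
$\gamma(\omega)$ is the largest $\gamma$ such that
\[
  \gamma\,\|X-\omega(X)\|_\omega^2\leq\cE(X)\qquad\text{for all }X\in\cA.
\]
The positive parameters $r_0,J_0,j_0,\beta,\sigma,\kappa,w_0$ are fixed
throughout, and all constants may depend on them.

For a square $\Lambda$, let $\Lambda_r$ be the set of $x$ such that
$x+\{-r,\dots,r\}^2\subset\Lambda$. Two systems \emph{agree on}
$\Lambda$ if both contain $\Lambda$, with the same spins, and have the
same terms $H_x$ for $x\in\Lambda_{r_0}$. This allows for free and
periodic boundary conditions, boundary fields, or any surrounding
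system. A state on $\Z^2$ is \emph{periodic} if it is invariant under
$(p\Z)^2$ for some $p\geq1$. Our main result is the following.

\begin{theorem}\label{thr:main}
  Let $H$ be a Hamiltonian on $\Z^2$ with two distinct periodic KMS
  states at inverse temperature $\beta$. There exist $C,L_0$ such that,
  for every $L\geq L_0$, every system which agrees with $H$ on a square
  of side $L$, and every KMS state $\omega$ of that system,
  \[
    \gamma(\omega)\leq\frac{C}{\log L}.
  \]
  In particular, $\gamma(\omega)=0$ for every KMS state $\omega$ of $H$.
\end{theorem}

No symmetry, decay of correlations or contour representation is
assumed. The theorem applies, for instance, to each pure phase at a
coexistence point of a quantum Pirogov--Sinai model \cite{BKU}, and to
the N\'eel states of the easy-axis Heisenberg antiferromagnet
\cite{FL}. Read in the other direction, it says that a gap in a single
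KMS state of a translation-invariant Hamiltonian forces uniqueness of
the translation-invariant KMS state.

For classical spins, uniqueness is known to follow from a gap which is
uniform over \emph{all} boundary conditions \cite{SZ}, or from a
functional inequality stronger than the gap for one boundary condition
(see \cite{Zitt} and the references there). Bodineau and Martinelli
\cite{BM} proved that the planar Ising model with plus boundary
conditions has a gap at most $1/L$, up to logarithms, by a test function
built on the Wulff construction. Their droplet model predicts a positive
gap in dimension three and higher. One should therefore not expect
Theorem \ref{thr:main} to extend beyond the plane.

The difficulty is that two dimensions are borderline. Filling a square
of side $L$ with another phase has a free energy cost at most $C_0L$. On
the other hand, a spectral gap makes a sum $M$ of $L^2$ local
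observables exponentially integrable at scale $L$; see \cite{GM,AS},
and \cite{KAAV} for gapped ground states. This only says that the cost
is at least $cL$, where $c$ depends on the gap. We show that $c$ can in
fact be taken arbitrarily large.

\begin{theorem}\label{thr:conc}
  Let $K>0$ and $r\in\N$. There exist $C,L_0$ such that the following
  holds for every system, every KMS state $\omega$, and every square
  $\Lambda\subset\Gamma$ of side $L\geq L_0$. Let
  $M=\sum_{x\in\Lambda}a_x$, where $a_x$ is self-adjoint, supported in
  $B(x,r)$, and $\|a_x\|\leq1$. If $\gamma(\omega)\geq C/\log L$, then
  \[
    \log\omega\big(e^{KM/L}\big)\leq\frac KL\,\omega(M)+\sqrt L.
  \]
\end{theorem}

Thus a deviation $M-\omega(M)\geq\epsilon L^2$ has probability at most
$\exp(-K\epsilon L+\sqrt L)$. As a consequence, a gapped state
determines all other equilibrium states at most sites. We write
$\|\cdot\|_X$ for the norm of a functional restricted to the observables
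supported in $X$.

\begin{prop}\label{prop:density}
  Let $\epsilon>0$ and $r\in\N$. There exist $C,L_0$ with the following
  property. Let $\omega,\omega'$ be KMS states of two systems which
  agree on a square $\Lambda$ of side $L\geq L_0$. If
  $\gamma(\omega)\geq C/\log L$, then
  \[
    \sum_{x\in\Lambda_r}\|\omega'-\omega\|_{B(x,r)}\leq\epsilon L^2.
  \]
\end{prop}

Theorem \ref{thr:conc} is proved by a weighted estimate in the spirit of
Agmon \cite{Agmon}. The weight is not $M$ itself, but a filtered version
$\widetilde M$ which has the same value in every local equilibrium and
whose squared gradient is smaller by a factor $\log L$. The filter uses
Chebyshev polynomials to turn a linear light cone into a diffusive one.
This device is due to Carne \cite{Carne} for Markov chains, and to
Gosset and Huang \cite{GH} for frustration-free Hamiltonians. The gain
then comes from averaging over $\log L$ scales. A similar summation
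over scales, special to the plane, appears in the work of Holley and
Stroock \cite{HS}.

The plan is as follows. In Section \ref{sec:locality} we rewrite
\eqref{eq:form} as a frustration-free Hamiltonian and record its
locality. In Section \ref{sec:concentration} we deduce Theorem
\ref{thr:conc} from two weighted estimates, which are proved in Section
\ref{sec:weighted}. Section \ref{sec:coexistence} contains the proofs of
Proposition \ref{prop:density} and Theorem \ref{thr:main}, and some
comments on what they do not cover.

\section{Locality of the Dirichlet form}
\label{sec:locality}

We denote by $\E_X$ the normalised partial trace onto the observables
supported in $X$. It is a contraction and preserves self-adjointness. We
use the Lieb--Robinson bounds in the following form.

\begin{prop}[\cite{HK,NSY}]\label{prop:LR}
  Let $a$ be supported in $B(x,r)$, with $\|a\|\leq1$.
  \begin{enumerate}
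  \item For every $\mu>0$ there is $v$, depending on $\mu$ and $r$, such
    that for all $t\in\R$ and $\varrho\geq0$,
    \[
      \|\tau_t(a)-\E_{B(x,\varrho)}\tau_t(a)\|\leq e^{v(1+|t|)-\mu\varrho}.
    \]
  \item Let $G$ be a finite sum of self-adjoint operators $h_y$, at most
    one per site, with $\|h_y\|\leq1$ and
    $\|h_y-\E_{B(y,\varrho)}h_y\|\leq Ce^{-c\varrho}$. Then the same
    bound holds for $e^{itG}ae^{-itG}$, for some $\mu>0$ and $v$ which
    depend only on $C,c,r$.
  \end{enumerate}
\end{prop}

\subsection{Frustration-free families}

Let $\cB$ be the quasi-local algebra of a spin system on $\Gamma$,
represented on a Hilbert space $\cH$, and let $\Omega\in\cH$ be a unit
vector. Let $(Z,m)$ be a probability space, and let
$\ell:Z\to[0,\infty)$ satisfy $\int e^{\kappa_1\ell}\,\dd m<\infty$ for
some $\kappa_1>0$. Given operators $D_{y,z}\in\cB$, for $y\in\Gamma$,
which depend measurably on $z\in Z$, we set
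\[
  h_y=\int D_{y,z}^*D_{y,z}\,\dd m(z),\qquad
  |\xi|_y=\langle\xi,h_y\xi\rangle^{1/2}\quad(\xi\in\cH).
\]

\begin{defn}\label{def:family}
  The $D_{y,z}$ form a \textbf{frustration-free family with gap
    $\gamma$} if the following holds.
  \begin{enumerate}
  \item $\|D_{y,z}\|\leq1$ and $D_{y,z}\Omega=0$.
  \item For every $\mu>0$ there is $v_\mu\geq1$ such that, for all
    $y,z,\varrho$,
    \[
      \|D_{y,z}-\E_{B(y,\varrho)}D_{y,z}\|\leq e^{v_\mu(1+\ell(z))-\mu\varrho}.
    \]
  \item For every $\xi=O\Omega$, with $O\in\cB$ of finite support,
    \[
      \gamma\big(\|\xi\|^2-|\langle\Omega,\xi\rangle|^2\big)\leq\sum_{y\in\Gamma}|\xi|_y^2.
    \]
  \end{enumerate}
  The \emph{locality constants} of the family are $\kappa_1$,
  $\int e^{\kappa_1\ell}\dd m$ and $(v_\mu)_{\mu>0}$.
\end{defn}

Each $|\cdot|_y$ is a seminorm. Since $0\leq h_y\leq1$, one has
$\|h_y\xi\|\leq|\xi|_y\leq\|\xi\|$. Take $\mu=1$ in the second
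condition, and treat separately the set $\{\ell>\varrho/(2v_1)\}$, whose
measure is exponentially small in $\varrho$. This gives
\begin{equation}\label{eq:tails}
  \Big(\int\|D_{y,z}-\E_{B(y,\varrho)}D_{y,z}\|^2\dd m\Big)^{1/2}
  +\|h_y-\E_{B(y,\varrho)}h_y\|\leq Ce^{-c\varrho}.
\end{equation}
We can therefore commute an operator $O\in\cB$ through the seminorm: for
every integer $\varrho<d(x,y)$,
\begin{equation}\label{eq:commute}
  |O\xi|_y\leq\|O\|\,|\xi|_y+
  C\Big(\|O\|e^{-c(d(x,y)-\varrho)}+\|O-\E_{B(x,\varrho)}O\|\Big)\|\xi\|.
\end{equation}

\subsection{Gibbs samplers}
\label{sec:samplers}

Let $(\cH,\Omega)$ be the GNS representation of a KMS state $\omega$,
with modular operator $\Delta$ and modular conjugation $J$
\cite[Section 5.3]{BR}. Set $\iota(X)=\Delta^{1/4}X\Omega$ and
$\|X\|_\omega=\|\iota(X)\|$. The algebra $\cA$ also acts on the right,
by $\xi Y=JY^*J\xi$. In this way $\cH$ carries a representation of
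$\cB=\cA\otimes\cA^{\mathrm{op}}$, which is the quasi-local algebra of a
spin system on $\Gamma$ with two spins per site. For finite $\Gamma$,
$\cH$ is the space of matrices, $\Omega=\rho^{1/2}$ and
$\iota(X)=\rho^{1/4}X\rho^{1/4}$.

The next statement is a version of the parent Hamiltonian construction
of \cite{CKG}.

\begin{prop}\label{prop:parent}
  There is a frustration-free family in $\cB$, for the vector $\Omega$,
  with gap $c\gamma(\omega)$. The constant $c>0$ and the locality
  constants depend only on the fixed parameters.
\end{prop}

\begin{proof}
  If $X$ is entire analytic for $\tau$, then
  $\iota(X)=\tau_{i\beta/4}(X)\Omega$ and
  $\Omega X=\tau_{i\beta/2}(X)\Omega$. Hence, for $B$ and $X$ entire
  analytic,
  \[
    \iota([B,X])=\mathcal D(B)\iota(X),\qquad\text{where}\quad
    \mathcal D(B)\xi=\tau_{i\beta/4}(B)\,\xi-\xi\,\tau_{-i\beta/4}(B).
  \]
  In particular $\mathcal D(B)\Omega=0$. The operator
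  $B=\widehat A_{y,j}(\nu,s)$ is entire analytic, and
  \[
    \tau_{\pm i\beta/4}(B)=e^{\mp\beta\nu/4}B_\pm,\qquad
    B_\pm=\int e^{-\sigma^2(t\mp i\beta/4)^2}e^{-i\nu t}\tau_{s+t}(A_{y,j})\,\dd t.
  \]
  The first four derivatives of $t\mapsto\tau_t(A_{y,j})$ are uniformly
  bounded, so integration by parts gives
  $\|B_\pm\|\leq C(1+\nu^2)^{-2}$. By Proposition \ref{prop:LR} and the
  Gaussian decay in $t$, for every $\mu$ there is $v$ with
  $\|B_\pm-\E_{B(y,\varrho)}B_\pm\|\leq e^{v(1+|s|)-\mu\varrho}$. The
  geometric mean of these two bounds yields
  \[
    (1+\nu^2)\|B_\pm-\E_{B(y,\varrho)}B_\pm\|\leq Ce^{\frac v2(1+|s|)-\frac\mu2\varrho}.
  \]
  Now let $z=(j,\nu,s)$ and $\ell(z)=|s|$. Let $m$ be the probability
  measure which is uniform in $j$ and proportional to
  $(1+\nu^2)^{-1}e^{-\kappa|s|}\dd\nu\,\dd s$, and put
  \[
    D_{y,z}=c_0(1+\nu^2)e^{-\beta|\nu|/4}\,\mathcal D\big(\widehat A_{y,j}(\nu,s)\big).
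  \]
  For $c_0$ small, the first two conditions of Definition
  \ref{def:family} hold. The bound on $w$ gives
  $\cE(X)\leq C\sum_y|\iota(X)|_y^2$. Since
  $\|X-\omega(X)\|_\omega^2=\|\iota(X)\|^2-|\langle\Omega,\iota(X)\rangle|^2$,
  the inequality in the third condition holds, with constant
  $\gamma(\omega)/C$, for $\xi=\iota(X)$ and $X$ entire analytic.

  It remains to pass to $\xi=O\Omega$, where $O=\sum_kX_k\otimes Y_k$ is
  a finite sum with $X_k,Y_k$ of finite support. For $0<\delta\leq1$,
  the operator
  $X^\delta=\pi^{-1/2}\int e^{-t^2}\tau_{\delta t}(X)\dd t$ is entire
  analytic. With $O^\delta=\sum_kX_k^\delta\otimes Y_k^\delta$, one has
  \[
    O^\delta\Omega=\iota\Big(\sum_k\tau_{-i\beta/4}(X_k^\delta)\,\tau_{i\beta/4}(Y_k^\delta)\Big),
  \]
  so the inequality holds for $O^\delta\Omega$. As $\delta\to0$,
  $O^\delta\to O$ in norm. By Proposition \ref{prop:LR} and
  \eqref{eq:commute}, $|O^\delta\Omega|_y$ decays exponentially in $y$,
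  uniformly in $\delta$. We conclude by dominated convergence.
\end{proof}

\section{Concentration beyond the perimeter law}
\label{sec:concentration}

In view of Proposition \ref{prop:parent}, Theorem \ref{thr:conc} is the
special case of the following result in which the $a_x$ act on the left.

\begin{theorem}\label{thr:ff}
  Consider a frustration-free family with gap $\gamma$. Let $K>0$ and
  $r\in\N$. There exist $C,L_0$, depending only on $K$, $r$ and the
  locality constants, with the following property. Let
  $\Lambda\subset\Gamma$ be a square of side $L\geq L_0$, and let
  $M=\sum_{x\in\Lambda}a_x$, with $a_x\in\cB$ self-adjoint, supported in
  $B(x,r)$, and $\|a_x\|\leq1$. If $\gamma\geq C/\log L$, then
  \[
    \log\langle\Omega,e^{KM/L}\Omega\rangle\leq\frac KL\langle\Omega,M\Omega\rangle+\sqrt L.
  \]
\end{theorem}

Until the end of Section \ref{sec:weighted}, positive constants $C,c$
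depend only on $K$, $r$ and the locality constants, and may change from
line to line. We take $L$ large in terms of the same data, and set
\[
  R=\lfloor L^{1/20}\rfloor.
\]
A \emph{weight} is a sum $\sum_{x\in\Lambda}b_x$, where $b_x$ is
self-adjoint, supported in $B(x,2R)$, and $\|b_x\|\leq1$. In Subsection
\ref{sec:weight} we associate with $M$ a weight $\widetilde M$ with the
two following properties.

\begin{prop}\label{prop:compare}
  One has $|\langle\Omega,(\widetilde M-M)\Omega\rangle|\leq C$ and, for
  $0\leq\lambda\leq K/L$,
  \[
    \Big|\log\|e^{\lambda\widetilde M}\Omega\|-\log\|e^{\lambda M}\Omega\|\Big|\leq CR^2.
  \]
\end{prop}

\begin{prop}\label{prop:energy}
  There is a constant $C_*$ such that, for $L^{-4}\leq\lambda\leq K/L$,
  \[
    \sum_{y\in\Gamma}|e^{\lambda\widetilde M}\Omega|_y^2\leq
    C_*\frac{\lambda^2L^2}{\log L}\,\|e^{\lambda\widetilde M}\Omega\|^2.
  \]
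\end{prop}

Neither estimate uses the gap. Let us admit them for the moment.

\medskip
\noindent{\bfseries Proof of Theorem \ref{thr:ff}.}
We follow the doubling argument of \cite{GM,AS}. Suppose that
$\gamma\log L\geq2C_*K^2$, and let
$\psi(\lambda)=\log\langle\Omega,e^{\lambda\widetilde M}\Omega\rangle$.
Apply the gap inequality to $\xi=e^{\lambda\widetilde M}\Omega$. By
Proposition \ref{prop:energy}, for $L^{-4}\leq\lambda\leq K/L$,
\[
  e^{\psi(2\lambda)}-e^{2\psi(\lambda)}\leq\frac12\Big(\frac{\lambda L}{K}\Big)^2e^{\psi(2\lambda)}.
\]
Since $-\log(1-\eta)\leq2\eta$ for $0\leq\eta\leq\frac12$, this gives
$\psi(2\lambda)\leq2\psi(\lambda)+(\lambda L/K)^2$.

Let $\lambda_j=2^{-j}K/L$, and choose $j_1$ such that
$L^{-4}\leq\lambda_{j_1}<2L^{-4}$. Iterating, we find
\[
  \psi(K/L)\leq2^{j_1}\psi(\lambda_{j_1})+\sum_{j=1}^{j_1}2^{j-1}4^{-j}
  \leq2^{j_1}\psi(\lambda_{j_1})+\frac12.
\]
As $\|\widetilde M\|\leq L^2$, one has
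$\psi(\lambda_{j_1})\leq\lambda_{j_1}\langle\Omega,\widetilde M\Omega\rangle+\lambda_{j_1}^2L^4$.
Therefore
\[
  \psi(K/L)\leq\frac KL\langle\Omega,\widetilde M\Omega\rangle+\frac{2K}{L}+\frac12.
\]
Proposition \ref{prop:compare}, with $\lambda=K/(2L)$, allows us to
replace $\widetilde M$ by $M$ on both sides at a cost $CR^2$. This is
less than $\sqrt L-1$ for $L$ large. \qed

\section{Weighted estimates}
\label{sec:weighted}

In this section $0\leq\lambda\leq K/L$, so that $\lambda R^2$ is small.
The notation $O(e^{-cR})$ absorbs any power of $L$ and any factor
$C^{\sqrt R}$, at the price of decreasing $c$.

\subsection{Tilted vectors}

We first show that multiplying $\Omega$ by the exponential of a weight
produces a vector which is locally very close to a zero-energy vector.

\begin{lem}\label{lem:conj}
  Let $W=\sum b_x$ be a weight. For $X\subset\Lambda$, set
  $V=\sum_{x\in X}b_x$ and $T=e^{\lambda W}e^{-\lambda(W-V)}$.
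  \begin{enumerate}
  \item If $O$ is supported in a ball of radius $2R$ and
    $|\theta|\leq\lambda$, then
    $\|e^{\theta W}Oe^{-\theta W}-O\|\leq C\lambda R^2\|O\|$.
  \item One has $\|T^{\pm1}\|\leq e^{2\lambda|X|}$. If
    $|X|\leq(15R)^2$, then $\|T^{\pm1}-1\|\leq C\lambda R^2$ and
    $\|T-1-\lambda V\|\leq C\lambda^2R^4$.
  \item If $O$ is supported in a ball of radius $\varrho\geq R$, then
    $\|e^{\lambda W}Oe^{-\lambda W}\|\leq e^{C\varrho}\|O\|$.
  \end{enumerate}
\end{lem}

\begin{proof}
  An operator supported in $i$ balls of radius $2R$ fails to commute
  with at most $i(8R+1)^2$ of the $b_x$. Hence
  $\|\mathrm{ad}_W^j(O)\|\leq j!\,(CR^2)^j\|O\|$, and the first claim
  follows by summing the exponential series.

  The function $T(\theta)=e^{\theta W}e^{-\theta(W-V)}$ solves
  $T'(\theta)=T(\theta)V(\theta)$, with
  $V(\theta)=e^{\theta(W-V)}Ve^{-\theta(W-V)}$. The first claim, applied
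  to the weight $W-V$ and to each $b_x$, gives
  $\|V(\theta)-V\|\leq C\lambda R^2|X|\leq|X|$. The second claim follows
  by integrating this equation and the one for $T(\theta)^{-1}$.

  For the last claim, let $X$ be the set of $x\in\Lambda$ within
  distance $\varrho+2R$ of the centre of the ball. Then $O$ commutes
  with $W-V$, so that $e^{\lambda W}Oe^{-\lambda W}=TOT^{-1}$. Moreover
  $|X|\leq\min((7\varrho)^2,L^2)\leq7\varrho L$, and thus
  $\lambda|X|\leq7K\varrho$.
\end{proof}

\begin{lem}\label{lem:far}
  Let $W=\sum b_x$ be a weight, and let $\delta$ be the distance from
  $y$ to $\{x:b_x\neq0\}$. If $\delta>3R$, then
  \[
    |e^{\lambda W}\Omega|_y\leq Ce^{-c\delta}\|e^{\lambda W}\Omega\|.
  \]
\end{lem}

\begin{proof}
  We may assume $W\neq0$. Let $\varrho_0=\delta-2R-1$, so that
  $\varrho_0\geq\max(R,\delta/4)$. Fix $z$, and write $D=D_{y,z}$ and
  $D^\varrho=\E_{B(y,\varrho)}D$. Since $D\Omega=0$,
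  \[
    De^{\lambda W}\Omega=\big(D-e^{\lambda W}De^{-\lambda W}\big)e^{\lambda W}\Omega.
  \]
  Expand
  $D=D^{\varrho_0}+\sum_{\varrho\geq\varrho_0}(D^{\varrho+1}-D^\varrho)$.
  The first term commutes with $W$. By Lemma \ref{lem:conj}, conjugation
  increases the norm of the term of index $\varrho$ by a factor at most
  $e^{C'\varrho}$. We use Definition \ref{def:family} with $\mu=C'+1$
  and obtain
  \[
    \|D-e^{\lambda W}De^{-\lambda W}\|\leq Ce^{v_\mu(1+\ell(z))-\varrho_0}.
  \]
  If $\ell(z)\leq\varrho_0/(2v_\mu)$, this is at most
  $Ce^{-\varrho_0/2}$. The remaining values of $z$ form a set of measure
  at most $Ce^{-c\varrho_0}$, on which we simply use $\|D\|\leq1$.
\end{proof}

\begin{lem}\label{lem:local}
  Let $W=\sum b_x$ be a weight and
  $\zeta=e^{\lambda W}\Omega/\|e^{\lambda W}\Omega\|$. For every
  $y\in\Gamma$ there is a vector $\zeta^y$ such that
  \begin{align}
    \|\zeta-\zeta^y\|&\leq C\lambda R^2,\label{eq:close}\\
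    \Big\|\zeta-\zeta^y-\lambda\sum_{x\in\Lambda\cap B(y,7R)}b_x\zeta^y\Big\|&\leq C\lambda^2R^4,\label{eq:first}\\
    |\zeta^y|_{y'}&=O(e^{-cR})\qquad\text{for all }y'\in B(y,4R).\label{eq:vacuum}
  \end{align}
\end{lem}

\begin{proof}
  In Lemma \ref{lem:conj} take $X=\Lambda\cap B(y,7R)$, and set
  $\zeta^y=T^{-1}\zeta$. The second item of that lemma gives
  \eqref{eq:close} and \eqref{eq:first}. The vector $\zeta^y$ is a
  multiple of $e^{\lambda(W-V)}\Omega$, so \eqref{eq:vacuum} follows
  from Lemma \ref{lem:far} for the weight $W-V$.
\end{proof}

\subsection{A weight with small gradient}
\label{sec:weight}

We need filters which select energies below $n^{-2}$, but only involve
times of order $n$.

\begin{lem}\label{lem:filter}
  For $n\geq1$ there are real functions
  $F_n(E)=\int k_n(t)e^{itE}\dd t$ on $\R$ such that:
  \begin{enumerate}
  \item $F_n(0)=1$, and $0\leq F_n(E)\leq\min\big(1,2/(n^2E)\big)$ for $E>0$;
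  \item for every $v>0$ there is $C_v$ with
    $\int|k_n(t)|e^{v|t|}\dd t\leq C_v^n$ for all $n$.
  \end{enumerate}
  In particular, for all $E\geq0$,
  \begin{equation}\label{eq:dyadic}
    \sum_{k\geq1}4^kE\,F_{2^k}(E)^2\leq6.
  \end{equation}
\end{lem}

\begin{proof}
  Let $T_j$ be the Chebyshev polynomials, and consider the Fej\'er
  polynomial
  \[
    P_n(u)=\frac{1-T_n(u)}{n^2(1-u)}=\frac1n\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)T_{|j|}(u).
  \]
  It is a convex combination of $T_0,\dots,T_{n-1}$. Hence $P_n(1)=1$,
  the absolute values of its coefficients sum to at most $3^n$, and
  $0\leq P_n(u)\leq\min\big(1,\frac2{n^2(1-u)}\big)$ on $[-1,1)$. Set
  \[
    F_n(E)=u(E)P_n(u(E)),\qquad u(E)=e^{-E-E^2}.
  \]
  The first claim follows from $u/(1-u)=1/(e^{E+E^2}-1)\leq1/E$. For the
  second, $F_n$ is a combination of the functions $u^j$, $1\leq j\leq n$,
  and
  \[
    u(E)^j=\frac{e^{j/4}}{\sqrt{4\pi j}}\int e^{-t^2/(4j)}e^{it/2}e^{itE}\,\dd t.
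  \]
  The integral of the modulus of this kernel against $e^{v|t|}$ is at
  most $2e^{j(v^2+1/4)}$.

  Finally, for $E>0$ the term of index $k$ in \eqref{eq:dyadic} is at
  most $\min\big(4^kE,4/(4^kE)\big)$. Summing two geometric series gives
  at most $16/3$.
\end{proof}

Let $N=\lfloor\frac12\log_2R\rfloor$. Then $N\geq c\log L$, and
$2^k\leq\sqrt R$ for $k\leq N$. For $x\in\Lambda$ we define
\[
  G_x=\sum_{y\in B(x,R)}h_y,\qquad
  Q_x=\frac1N\sum_{k=1}^NF_{2^k}(G_x),\qquad
  \widetilde a_x=\E_{B(x,2R)}\big(Q_xa_xQ_x\big).
\]
Since $G_x\geq0$, one has $0\leq Q_x\leq1$. Thus
$\widetilde M=\sum_{x\in\Lambda}\widetilde a_x$ is a weight.

\begin{lem}\label{lem:weight}
  Let $x\in\Lambda$. Let $\xi$ satisfy $\|\xi\|\leq2$ and
  $|\xi|_{y'}=O(e^{-cR})$ for all $y'\in B(x,R)$.
  \begin{enumerate}
  \item One has $\widetilde a_x\xi=Q_xa_x\xi+O(e^{-cR})$ and
    $\langle\xi,(\widetilde a_x-a_x)\xi\rangle=O(e^{-cR})$.
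  \item There is a constant $C_1\geq 1$ such that, if $n\leq\sqrt R$,
    $d(x,y)>C_1n$ and $|\xi|_y=O(e^{-cR})$, then
    \[
      |F_n(G_x)a_x\xi|_y\leq Ce^{-c\,d(x,y)}+O(e^{-cR}).
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{eq:tails}, $G_x'=\E_{B(x,2R)}G_x$ satisfies
  $\|G_x-G_x'\|=O(e^{-cR})$. For $n\leq\sqrt R$, Lemma \ref{lem:filter}
  then gives
  \[
    \|F_n(G_x)-F_n(G_x')\|\leq\|G_x-G_x'\|\int|t\,k_n(t)|\dd t=O(e^{-cR}).
  \]
  So $Q_xa_xQ_x$ is within $O(e^{-cR})$ of an operator supported in
  $B(x,2R)$, and consequently
  $\|\widetilde a_x-Q_xa_xQ_x\|=O(e^{-cR})$.

  Next, $\|G_x\xi\|\leq\sum_{y'\in B(x,R)}|\xi|_{y'}=O(e^{-cR})$, so that
  \begin{equation}\label{eq:frozen}
    \|e^{itG_x}\xi-\xi\|\leq|t|\,O(e^{-cR}).
  \end{equation}
  Integrating against $k_n$, whose integral is $1$, we find
  $Q_x\xi=\xi+O(e^{-cR})$. The first item follows.

  For the second, let $a_x(t)=e^{itG_x}a_xe^{-itG_x}$. By
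  \eqref{eq:frozen},
  \[
    F_n(G_x)a_x\xi=\int k_n(t)\,a_x(t)e^{itG_x}\xi\,\dd t
    =\int k_n(t)\,a_x(t)\xi\,\dd t+O(e^{-cR}).
  \]
  The second part of Proposition \ref{prop:LR} applies to $G_x$, by
  \eqref{eq:tails}. Together with \eqref{eq:commute} for
  $\varrho=\lfloor d(x,y)/2\rfloor$, it gives
  $|a_x(t)\xi|_y\leq|\xi|_y+Ce^{v|t|-c'd(x,y)}$. Hence
  \[
    |F_n(G_x)a_x\xi|_y\leq C\,C_v^n\,e^{-c'd(x,y)}+O(e^{-cR}).
  \]
  If $d(x,y)>C_1n$ with $C_1$ large enough, then
  $C_v^n\leq e^{c'd(x,y)/2}$.
\end{proof}

\subsection{Proof of the two estimates}

\noindent{\bfseries Proof of Proposition \ref{prop:compare}.}
The first bound is Lemma \ref{lem:weight} with $\xi=\Omega$, summed over
$x\in\Lambda$.

For $\theta\in[0,1]$, the operator $W=(1-\theta)M+\theta\widetilde M$ is
a weight. Let $\zeta$ be the corresponding unit vector from Lemma
\ref{lem:local}. By Duhamel's formula,
\[
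  \frac{\dd}{\dd\theta}\log\|e^{\lambda W}\Omega\|
  =\lambda\sum_{x\in\Lambda}\int_0^1\mathrm{Re}\,
  \big\langle\zeta,e^{t\lambda W}(\widetilde a_x-a_x)e^{-t\lambda W}\zeta\big\rangle\,\dd t.
\]
In the term of index $x$, we remove the conjugation by Lemma
\ref{lem:conj}, and we replace $\zeta$ by $\zeta^x$ using
\eqref{eq:close}. Each step costs $C\lambda R^2$. What remains is
$O(e^{-cR})$, by \eqref{eq:vacuum} and Lemma \ref{lem:weight}. The
derivative is therefore bounded by
$\lambda L^2\big(C\lambda R^2+O(e^{-cR})\big)\leq CR^2$. \qed

\medskip
\noindent{\bfseries Proof of Proposition \ref{prop:energy}.}
Let $\zeta$ and $\zeta^y$ be given by Lemma \ref{lem:local} for
$W=\widetilde M$. By Lemma \ref{lem:far}, the sites $y$ at distance more
than $3R$ from $\Lambda$ contribute $O(e^{-cR})$ in total to
$\sum_y|\zeta|_y^2$. There are at most $4L^2$ other sites. Let $y$ be
one of them.

By \eqref{eq:first} and \eqref{eq:vacuum},
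\[
  |\zeta|_y\leq\lambda\sum_{x\in\Lambda\cap B(y,7R)}|\widetilde a_x\zeta^y|_y
  +C\lambda^2R^4+O(e^{-cR}).
\]
If $d(x,y)>3R$, then $|\widetilde a_x\zeta^y|_y=O(e^{-cR})$, by
\eqref{eq:commute} with $\varrho=2R$ and \eqref{eq:vacuum}. If
$d(x,y)\leq3R$, then $B(x,R)\subset B(y,4R)$, so Lemma \ref{lem:weight}
applies to $\xi=\zeta^y$. It gives
\[
  |\widetilde a_x\zeta^y|_y\leq\frac1N\sum_{k=1}^N|F_{2^k}(G_x)a_x\zeta^y|_y+O(e^{-cR}).
\]
Fix $k$, and sum over $x$. By the second item of Lemma \ref{lem:weight},
the sites with $d(x,y)>C_12^k$ contribute at most
$Ce^{-c2^k}+O(e^{-cR})$. There are at most $C4^k\leq CR$ other sites.
For each of them we replace $\zeta^y$ by $\zeta$, at a cost
$C\lambda R^2$. Since $\sum_ke^{-c2^k}\leq C$, we arrive at
\begin{equation}\label{eq:pointwise}
  |\zeta|_y\leq\frac\lambda N\sum_{k=1}^NS_{k,y}+\frac{C\lambda}N+C\lambda^2R^4+O(e^{-cR}),
\end{equation}
where
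\[
  S_{k,y}=\sum_{x\in\Lambda\cap B(y,C_12^k)}|F_{2^k}(G_x)a_x\zeta|_y.
\]

The sum $S_{k,y}$ has at most $C4^k$ terms; this is the decisive use of
the dimension. Also $C_12^k\leq R$ for $L$ large, so every $x$ in this
sum satisfies $y\in B(x,R)$. Two applications of the Cauchy--Schwarz
inequality give
\begin{align*}
  \sum_y\Big(\frac1N\sum_{k=1}^NS_{k,y}\Big)^2
  &\leq\frac CN\sum_{x\in\Lambda}\sum_{k=1}^N4^k\sum_{y\in B(x,R)}|F_{2^k}(G_x)a_x\zeta|_y^2\\
  &=\frac CN\sum_{x\in\Lambda}\Big\langle a_x\zeta,\sum_{k=1}^N4^kG_xF_{2^k}(G_x)^2\,a_x\zeta\Big\rangle
  \leq\frac{CL^2}N.
\end{align*}
The last step is \eqref{eq:dyadic} and the spectral theorem. Squaring
\eqref{eq:pointwise} and summing over $y$, we obtain
\[
  \sum_{y\in\Gamma}|\zeta|_y^2\leq C\lambda^2L^2\Big(\frac1N+\lambda^2R^8\Big)+O(e^{-cR}).
\]
For $L^{-4}\leq\lambda\leq K/L$, the right-hand side is at most
$C\lambda^2L^2/\log L$. \qed

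\section{Application: coexisting phases}
\label{sec:coexistence}

\subsection{The cost of a droplet}

We write $S(\cdot|\cdot)$ for the relative entropy, and $\omega_\Lambda$
for the restriction of a state to $\Lambda$. The following bound is a
standard consequence of Araki's perturbation theory of KMS states.

\begin{lem}\label{lem:entropy}
  There is $C_0$, depending only on $\beta,r_0,J_0$, such that if
  $\omega,\omega'$ are KMS states of two systems which agree on a square
  $\Lambda$ of side $L$, then $S(\omega'_\Lambda|\omega_\Lambda)\leq C_0L$.
\end{lem}

\begin{proof}
  Let $\rho_\Lambda$ be the Gibbs state on $\Lambda$ of
  $\sum_{x\in\Lambda_{r_0}}H_x$. It is the same for both systems. In the
  first system, let $U$ be the sum of the other terms $H_x$ whose
  support meets $\Lambda$. Define $U'$ likewise in the second system.
  Both have norm at most $CL$.

  Let $\omega^U$ be the normalised perturbation of $\omega$ obtained by
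  removing $U$ from the Hamiltonian. We use two facts. First, by the
  Gibbs condition, $\omega^U=\rho_\Lambda\otimes\chi$ for some state
  $\chi$ of the spins outside $\Lambda$ \cite[Proposition
  6.2.17]{BR}. Second, every state $\phi$ which is normal with respect
  to $\omega$ satisfies
  \[
    S(\phi|\omega)-2\beta\|U\|\leq S(\phi|\omega^U)\leq S(\phi|\omega)+2\beta\|U\|,
  \]
  see \cite[Theorem 5.1]{DJP}. For finite $\Gamma$ both facts are
  immediate from the formula for the Gibbs state.

  Apply them first to the second system, with $\phi=\omega'$. By
  monotonicity of the relative entropy,
  $S(\omega'_\Lambda|\rho_\Lambda)\leq2\beta\|U'\|$. Then apply them to
  the first system, with $\phi=\omega'_\Lambda\otimes\chi$:
  \[
    S(\omega'_\Lambda|\omega_\Lambda)\leq S(\phi|\omega)\leq S(\phi|\omega^U)+2\beta\|U\|
    =S(\omega'_\Lambda|\rho_\Lambda)+2\beta\|U\|.\qedhere
  \]
\end{proof}

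\subsection{Closing of the gap}

\noindent{\bfseries Proof of Proposition \ref{prop:density}.}
For $x\in\Lambda_r$, choose a self-adjoint $a_x$ supported in $B(x,r)$,
with $\|a_x\|\leq1$ and
$\omega'(a_x)-\omega(a_x)=\|\omega'-\omega\|_{B(x,r)}$. Set $a_x=0$ at
the other sites, so that $M=\sum a_x$ is supported in $\Lambda$. Let
$K=(C_0+1)/\epsilon$, and let $C,L_0$ be given by Theorem
\ref{thr:conc}. The Gibbs variational principle and the Golden--Thompson
inequality, followed by Lemma \ref{lem:entropy} and Theorem
\ref{thr:conc}, give
\[
  \frac KL\,\omega'(M)\leq S(\omega'_\Lambda|\omega_\Lambda)+\log\omega\big(e^{KM/L}\big)
  \leq C_0L+\frac KL\,\omega(M)+\sqrt L.
\]
Hence $\omega'(M)-\omega(M)\leq(C_0+1)L^2/K=\epsilon L^2$. \qed

\medskip
\noindent{\bfseries Proof of Theorem \ref{thr:main}.}
Let $\omega_1\neq\omega_2$ be KMS states of $H$, both invariant under
$(p\Z)^2$. Choose $r$ such that
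$\delta=\|\omega_1-\omega_2\|_{B(0,r)}>0$. For $L$ large and any square
$\Lambda$ of side $L$, periodicity gives
\[
  \sum_{x\in\Lambda_r}\|\omega_1-\omega_2\|_{B(x,r)}\geq\frac{\delta L^2}{2p^2}.
\]
Let $C$ be given by Proposition \ref{prop:density} for
$\epsilon=\delta/(5p^2)$, and let $\omega$ be a KMS state of a system
which agrees with $H$ on $\Lambda$. Suppose that
$\gamma(\omega)\geq C/\log L$, with $L$ large. The proposition applies
with $\omega'=\omega_1$ and with $\omega'=\omega_2$. By the triangle
inequality, the sum above is at most $2\delta L^2/(5p^2)$, a
contradiction.

A KMS state of $H$ itself satisfies the resulting bound for every
$L\geq L_0$, so its gap is zero. \qed

\begin{rem}
  Only an upper bound on the Dirichlet form was used, so the results
  hold for any generator whose form is dominated by \eqref{eq:form}.
  For example, the sampler of \cite{DLL} with weighting function $q$
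  has, for each jump operator $A$, a Dirichlet form proportional to
  \[
    \int\|[\tau_s(A_q),X]\|_\omega^2\,\frac{\dd s}{\cosh(2\pi s/\beta)},
  \]
  where $A_q$ is obtained by multiplying the component of $A$ at Bohr
  frequency $\eta$ by $q(\eta)$ (see \cite[Lemma C.2]{RFA} and
  \cite[Section X]{CR}). Suppose that $q$ is holomorphic in a strip
  around $\R$, where $|q(\eta)|\leq Ce^{-\beta|\mathrm{Re}\,\eta|/4}$.
  Shifting the contour, one can write
  \[
    q(\eta)e^{-(\eta-\nu)^2/(4\sigma^2)}=\int b(\nu,t)e^{i\eta t}\dd t,
    \qquad |b(\nu,t)|\leq Ce^{-\beta|\nu|/4-c|t|}.
  \]
  Then $\tau_s(A_q)$ is a constant multiple of
  $\iint b(\nu,t)\widehat A(\nu,s+t)\,\dd\nu\,\dd t$, and the
  Cauchy--Schwarz inequality gives the required domination. Our proof
  does not cover compactly supported $q$, whose filters decay more slowly
  than exponentially in time.
\end{rem}

\begin{rem}
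  Periodicity only served to make $\omega_1$ and $\omega_2$ differ on a
  set of sites of positive density. We do not know whether a gap also
  excludes KMS states which differ on a set of density zero, such as a
  line. Nor do we expect the rate $1/\log L$ to be optimal: for the
  classical Ising model the gap is polynomially small \cite{BM}.
\end{rem}

\end{document}
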